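# Optimal relaxation times of diffusions with divergence-free drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reversible diffusion on a compact manifold can be accelerated by a time-independent drift that preserves its invariant measure. We determine, up to constant factors, the shortest $L^2$-relaxation time that can be reached with a drift of $L^p$-norm at most $a$, for every dimension $d\ge2$ and every $p\in[1,\infty]$. It is of order $a^{-2/3}$ if $d=2$ and $p\ge2$, and of order $a^{-1}$ in all other cases. In particular, steady two-dimensional stirring with given kinetic energy cannot homogenise all initial data on the advective time scale.

The lower bound on surfaces is explicit and involves no derivatives of the drift. It comes from a conformal structure adapted to the streamlines. The matching upper bounds rest on singular value gaps of counterflowing channels.

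**Keywords:** Non-reversible diffusion; optimal drift; relaxation time; enhanced dissipation; singular value gap.

**MSC Subject Classification:** 60J60, 35B40, 58J65, 76R50.

## 1 Introduction

Let $M$ be a compact connected Riemannian manifold of dimension $d\ge2$, possibly with smooth boundary, and orientable if $d=2$. Let $\mu=\rho\,\mathrm{vol}$ be a probability measure with a smooth positive density. We write $\langle f,g\rangle=\int f\bar g\,d\mu$, denote the $L^p(\mu)$-norm by $\|\cdot\|_p$, and set
$$\|f\|=\|f\|_2,\qquad \mathcal E(f,g)=\int\nabla f\cdot\nabla\bar g\,d\mu,\qquad \mathcal E(f)=\mathcal E(f,f).$$
A bounded measurable vector field $b$ is called *admissible* if
$$\int b\cdot\nabla f\,d\mu=0\qquad\text{for all }f\in C^\infty(M).$$
For smooth $b$, this means that $\operatorname{div}(\rho b)=0$ and that $b$ is tangent to $\partial M$. The condition extends to $f\in W^{1,1}(M)$, so $b\cdot\nabla$ is antisymmetric on $H^1(M)$.

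The operator $\mathcal L_b=\Delta+\nabla\log\rho\cdot\nabla+b\cdot\nabla$ with reflecting boundary conditions is defined by
$$\langle\mathcal L_bf,g\rangle=-\mathcal E(f,g)+\langle b\cdot\nabla f,g\rangle\qquad\text{for all }g\in H^1(M).\tag{1}$$
Its domain consists of all $f\in H^1(M)$ for which the right-hand side is $L^2$-continuous in $g$. By standard form methods [18], it generates an analytic Markov semigroup $(P_t)$ with invariant measure $\mu$. Taking $g=f$ and real parts in (1) gives
$$\mathcal E(f)\le\|f\|\,\|(\mathcal L_b-i\lambda)f\|\qquad\text{for all }f\in\operatorname{Dom}(\mathcal L_b),\ \lambda\in\mathbb R.\tag{2}$$

Operator norms are taken on the space $L_0^2(\mu)$ of centred functions. With $\overline P_t=t^{-1}\int_0^tP_s\,ds$, the *relaxation time* and its time-averaged counterpart are
$$t_{\rm rel}(b)=\inf\{t:\|P_t\|\le1/e\},\qquad \overline t_{\rm rel}(b)=\inf\{t:\|\overline P_s\|\le1/e\text{ for all }s\ge t\}.$$
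In fluid dynamics, the first is known as the dissipation time. The second is comparable to the inverse of Chatterjee's singular value gap $\mathrm s(\mathcal L_b)$, the infimum of $\|\mathcal L_bf\|/\|f\|$ over centred $f\neq0$, see [3, 9]. Summing a geometric series shows [9] that
$$\overline t_{\rm rel}(b)\le\tfrac{e^2}{e-1}\,t_{\rm rel}(b).\tag{3}$$

Hwang, Hwang-Ma and Sheu [12] showed that an admissible drift never reduces the asymptotic convergence rate. They asked for the optimal drift, also on compact manifolds such as the two-dimensional torus. For Gaussian measures and linear drifts, the answer is given in [14]. The fields $b$ for which $t_{\rm rel}(ab)\to0$ as $a\to\infty$ were characterised by Constantin, Kiselev, Ryzhik and Zlatoš [4], and Sznitman and Widmayer [20] recently did the same for $\overline t_{\rm rel}$.

Since strong drifts can make relaxation arbitrarily fast, one has to fix a budget. We study
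$$T_p(a)=\inf\{t_{\rm rel}(b):b\text{ admissible},\ \|b\|_p\le a\}$$
and the corresponding infimum $\overline T_p(a)$ of $\overline t_{\rm rel}(b)$. The case $p=2$ is the most important one. There, $\|b\|_2^2$ is the entropy production rate of the stationary diffusion. It is also proportional to the kinetic energy of the flow, a standard constraint in optimal stirring [15, 16].

A particle has to cross the manifold in order to relax, and this gives the *advective bound* $T_p(a)\ge c/a$. To our knowledge, no better general lower bound was known. The advective order is attained up to logarithmic factors by time-periodic flows on the two-dimensional torus [10], and by steady flows on manifolds carrying a contact Anosov flow [5, 21]. It is also the order found in [16] for the mean exit time from a disc under optimal steady stirring. The bounds for the relaxation time of steady planar flows are much weaker.

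**Example 1 (Cellular flows).** On the flat two-dimensional torus, consider a periodic array of vortices of size $\varepsilon$ whose stream function has amplitude $\varepsilon^{-4}$. Iyer and Zhou [13] proved by coupling that such a flow relaxes in time $O(\varepsilon^2)$. Its speed is of order $\varepsilon^{-5}$, so that $T_p(a)\le Ca^{-2/5}$.

In this paper we close the gap. Theorem 2 below states that
$$T_p(a)\asymp\overline T_p(a)\asymp\begin{cases}a^{-2/3}&\text{if }d=2\text{ and }p\ge2,\\ a^{-1}&\text{otherwise.}\end{cases}$$
Thus there is an obstruction to acceleration that is specific to surfaces, and kinetic energy is exactly the critical budget for it.

The closest earlier lower bound is due to Bruè, Coti Zelati and Marconi [2]. They consider a fixed Hamiltonian $H\in C^1\cap W^{2,2}$ on a surface. In our normalisation, they prove that the decay rate for data with zero streamline averages under the drift $a\nabla^\perp H$ is at most $C(H)a^{2/3}$. The exponent is the same as ours, but the constant depends on the regularity of $H$, and the statement fails for Hölder continuous shear flows [23]. It therefore gives no bound on $T_p(a)$, where the drift may develop arbitrarily fine structure as $a$ grows. Our bound depends on $b$ only through $\|b\|_2$. We obtain it by applying the conformal method of Hersch [11] and Yang and Yau [24] to a metric in which the streamlines are shortened.

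The upper bounds use Taylor dispersion [22]. In a channel of width $1/k$ with two opposite streams, a particle reverses direction at a rate of order $k^2$, much like the lifted walk of Diaconis, Holmes and Neal [7]. It equilibrates along the channel in time $k^{-2}$ if its speed is $k^2$ times the length. For $d\ge3$, channels of length one can pass each other in all directions, and speed $k^2$ suffices. On a surface, we use a single folded channel of length $k$, which requires speed $k^3$.

Section 2 contains the main result and the general bounds behind it. The optimal drifts are described in Section 3. The statements of these two sections are proved in Sections 4 and 5.

## 2 Relaxation times under a budget for the drift

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $M$, $\mu$ and $p$ and may change from line to line.

### 2.1 The optimal order

**Theorem 2.** *Let $p\in[1,\infty]$. Set $\kappa=2/3$ if $d=2$ and $p\ge2$, and $\kappa=1$ otherwise. Then for all $a\ge1$,*
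$$c\,a^{-\kappa}\le T_p(a)\le C\,a^{-\kappa}\qquad\text{and}\qquad c\,a^{-\kappa}\le\overline T_p(a)\le C\,a^{-\kappa}.$$

The proof is completed in Section 5.4. The drifts attaining the upper bound depend on $a$. Note also that the theorem concerns non-asymptotic relaxation. We do not claim an upper bound on the spectral gap, which can be much larger than $1/t_{\rm rel}$ for non-reversible processes.

### 2.2 Slow observables and lower bounds

The lower bounds use a quantitative form of an argument from [4]. For vector-valued functions, $|\cdot|$ is the Euclidean norm, and $\langle\cdot,\cdot\rangle$ and $\mathcal E$ are summed over components.

**Lemma 3.** *Let $F\colon M\to\mathbb R^n$ be smooth with $\|F\|=1$. For every admissible $b$ and all $t\ge0$,*
$$\langle P_tF,F\rangle\ge1-\sqrt{t\,\mathcal E(F)/2}-t\,\|F\|_\infty\|b\cdot\nabla F\|_1 .$$

On a surface, every vector field has a bounded observable that varies slowly along its streamlines. If $d=2$ and $M$ has genus $\gamma$, set
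$$\Lambda=8\pi(\gamma+1)\max\rho .$$

**Theorem 4 (Slow observables on surfaces).** *Let $d=2$, let $b$ be a bounded measurable vector field, and let $K\ge1$. There is a smooth map $F\colon M\to\mathbb R^3$ with $|F|\equiv1$ and $\int F\,d\mu=0$ such that*
$$\mathcal E(F)\le\Lambda K\qquad\text{and}\qquad\|b\cdot\nabla F\|_1\le2\|b\|_2\sqrt{\Lambda/K}.$$

**Corollary 5.** *Let $d=2$. For every admissible $b$, both $t_{\rm rel}(b)$ and $\overline t_{\rm rel}(b)$ are at least*
$$t_*=\tfrac18\min\big(\Lambda^{-1},\,(\Lambda\|b\|_2)^{-2/3}\big).$$

**Remark 6 (Small diffusivity).** Let $\mu$ be uniform. After rescaling time, Corollary 5 shows that the dissipation time of $\nu\Delta+u\cdot\nabla$ on a surface is at least
$$\tfrac18\min\big((\Lambda\nu)^{-1},\,(\Lambda\|u\|_2)^{-2/3}\nu^{-1/3}\big).$$
Here $u$ may be discontinuous, may depend on $\nu$, and need not have a stream function.

### 2.3 From singular value gaps to relaxation times

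A large singular value gap alone does not imply a short relaxation time.

**Example 7 (Linear flows).** On the flat two-dimensional torus, let $b=a\omega$ with a constant unit vector $\omega$ of badly approximable slope. Then $|\omega\cdot\xi|\ge c/|\xi|$ for $\xi\in\mathbb Z^2\setminus\{0\}$, and hence
$$\mathrm s(\mathcal L_b)\ge c\min_{\xi\neq0}\big(|\xi|^2+a/|\xi|\big)\ge c\,a^{2/3}.$$
A discrete version of this computation appears in [3]. On the other hand, $t_{\rm rel}(b)=t_{\rm rel}(0)$, since the drift merely translates the solution.

To pass to $t_{\rm rel}$, we use the following theorem of Wei [23, Theorem 1.3].

**Theorem 8 (Wei).** *Let $H$ generate a strongly continuous contraction semigroup on a complex Hilbert space. If $\|(H-i\lambda)f\|\ge\Psi\|f\|$ for all $f\in\operatorname{Dom}(H)$ and $\lambda\in\mathbb R$, then $\|e^{tH}\|\le e^{\pi/2-t\Psi}$ for all $t\ge0$.*

Persistent oscillations as in Example 7 are impossible if the process spends enough time in a region where the drift vanishes. The next result makes this precise. Such regions also appear in [13], where they serve to start a coupling.

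**Theorem 9.** *Let $b$ be admissible and $k,A\ge1$. Let $\theta\colon M\to[0,1]$ be Lipschitz with $\theta b=0$ and $|\nabla\theta|\le Ak$ almost everywhere. Assume that for all centred complex-valued $f\in\operatorname{Dom}(\mathcal L_b)$ and all $\lambda\in\mathbb R$,*
$$\|f\|\le Ak^{-2}\|\mathcal L_bf\|,\tag{A}$$
$$\|f\|^2\le A\int\theta|f|^2\,d\mu+Ak^{-2}\|f\|\,\|(\mathcal L_b-i\lambda)f\|.\tag{B}$$
*Then $t_{\rm rel}(b)\le165A^6k^{-2}$.*

Condition (A) says that $\mathrm s(\mathcal L_b)\ge k^2/A$. Since $\mathcal L_b$ is a real operator, it suffices to check (A) for real $f$.

### 2.4 Channel drifts

All our drifts are built in Euclidean coordinates and then transferred to $M$.

**Definition 10.** Let $Z\subset\mathbb R^d$ be bounded and open, and let $r$ be a positive continuous function on $\overline Z$. A *chart of scale $r$* with *distortion* $C_0$ is a locally bi-Lipschitz homeomorphism $\Gamma$ from $Z$ onto an open subset of the interior of $M$ such that, almost everywhere,
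$$C_0^{-1}r|\xi|\le|D\Gamma\,\xi|\le C_0\,r|\xi|\qquad\text{for all }\xi\in\mathbb R^d.$$

We identify functions on $M$ with their pull-backs. Integrals over subsets of $\mathbb R^d$ refer to Lebesgue measure, and gradients inside them are Euclidean. The pull-back of $\mu$ has a density $J\asymp r^d$. Hence the contributions of $\Gamma(Z)$ to $\|f\|^2$ and $\mathcal E(f)$ are comparable to $\int_Zr^d|f|^2$ and $\int_Zr^{d-2}|\nabla f|^2$, respectively. Functions in $H_0^1(Z)$ extend by zero to functions in $H^1(M)$.

**Lemma 11.** *There is a chart $\Phi$ of scale $1$ on $Q=(0,1)^d$ with $\mu(\Phi(Q))=1$.*

This follows by cutting open a triangulation, see Appendix A. We fix such a chart from now on.

For $\ell\ge8$, let
$$I=(-\tfrac\ell2,\tfrac\ell2),\qquad I'=(-\tfrac\ell2+1,\tfrac\ell2-1),\qquad D=(-1,1)^{d-1},\qquad Z=I\times D,$$
and denote points of $Z$ by $(x,y)$. A *channel* is a chart $\Gamma$ on $Z$ whose scale depends only on $x$, and is constant if $d\ge3$. Thus $r^{d-2}$ is always constant.

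Let $V$ be a compactly supported Lipschitz function on $D$, and set $v=\partial_{y_1}V$. Choose $\tau\in C_c^\infty(I;[0,1])$ with $\tau=1$ on $I'$ and $|\tau'|\le2$. Define a vector field $B$ on $Z$ by
$$B\cdot\nabla=\ell\,\big(\tau(x)v(y)\,\partial_x-\tau'(x)V(y)\,\partial_{y_1}\big).$$
It is bounded, compactly supported and divergence-free. The associated *channel drift* is given by $b\circ\Gamma=r^{d-2}J^{-1}D\Gamma\,B$, and $b=0$ outside $\Gamma(Z)$. By a change of variables,
$$\langle b\cdot\nabla f,\varphi\rangle=r^{d-2}\int_Z\bar\varphi\,B\cdot\nabla f,\qquad\text{and}\qquad|b\circ\Gamma|\le C\,\frac{\ell}{r}\,(|v|+|V|).\tag{4}$$
Taking $\varphi=1$ shows that $b$ is admissible.

**Theorem 12 (Channel inequality).** *Let $b$ be an admissible drift that agrees on $\Gamma(Z)$ with a channel drift. Assume that there is a real function $\eta\in H_0^1(D)$ with*
$$\int_D\eta v=1\qquad\text{and}\qquad\|\eta\|_{H^1(D)}+\|\eta v\|_{L^2(D)}\le C_1.$$
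*Then for every real $f\in\operatorname{Dom}(\mathcal L_b)$ there is a number $c_f$ such that*
$$\int_Z|f-c_f|^2\le C\int_Z|\nabla f|^2+\frac C\ell\Big(\int_Ir^2\Big)\int_Zr^2|\mathcal L_bf|^2.$$
*The constant $C$ depends only on $M$, $\mu$, $C_0$ and $C_1$.*

The ordinary Poincaré inequality on $Z$ would have a factor $\ell^2$ in front of the gradient term. Our proof follows the two-component pattern of hypocoercivity in [1] and in the lifted Poincaré inequality of Eberle and Lörler [9]. Diffusion controls the variation across the channel, and the cross-sectional average is estimated by duality.

## 3 Optimal drifts

Let $k$ be a large integer. We divide $Q$ into $k^d$ cubes of side $1/k$, called *cells*. In all three constructions, $C_0$ and $C_1$ are independent of $k$. In Sections 3.1 and 3.2, $V$ is a fixed non-zero function in $C_c^\infty(D)$, so Theorem 12 applies with $\eta=v/\|v\|_{L^2(D)}^2$.

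### 3.1 A folded channel on surfaces

Let $d=2$. Join the segments $[\frac1k,1-\frac1k]\times\{\frac{j-1/2}k\}$, $j=1,\dots,k$, alternately on the right and on the left by semicircles of radius $\frac1{2k}$, and prolong the two free ends by $\frac1{2k}$. This gives a $C^1$ curve $\sigma$ whose length is of order $k$. Parametrise it by arc length from its midpoint, and let $\sigma'^\perp$ be its unit normal. Set
$$r=\tfrac1{4k},\qquad\ell=\operatorname{length}(\sigma)/r\asymp k^2,\qquad\Gamma_0(x,y)=\sigma(rx)+ry\,\sigma'^\perp(rx).$$
The map $\Gamma_0\colon Z\to Q$ is injective, and the curvature of $\sigma$ is at most $1/(2r)$. Hence $\Phi\circ\Gamma_0$ is a channel of scale $r$. The set $\Gamma_0(Z)$ covers at least a quarter of each cell, and it misses a disc of radius $c/k$ in each cell.

**Theorem 13.** *The drift of this channel satisfies $\|b\|_\infty\le Ck^3$ and $t_{\rm rel}(b)\le Ck^{-2}$.*

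### 3.2 Disjoint tubes in higher dimensions

Let $d\ge3$ and $\delta=\frac1{3(d+1)}$. In the unit cube, consider the sets
$$U_i=\{z:|z_j-3i\delta|<\delta\text{ for all }j\ne i\},\qquad i=1,\dots,d.$$
They are pairwise disjoint, because $U_i$ and $U_{i'}$ are separated in any coordinate $j\notin\{i,i'\}$. None of them meets $(0,\delta)^d$. This is the geometry of the Mikado flows of [6].

Place a rescaled copy of this configuration in every cell. In each row of $k$ cells in direction $i$, the copies of $U_i$ join to form a straight tube. This tube is the image of $Z$ under a similarity, with $r=\delta/k$ and $\ell=k/\delta$. Composing with $\Phi$ gives $dk^{d-1}$ disjoint channels. Let $b$ be the sum of their drifts.

**Theorem 14.** *This drift satisfies $\|b\|_\infty\le Ck^2$ and $t_{\rm rel}(b)\le Ck^{-2}$.*

### 3.3 A constricted channel on surfaces

Let $d=2$ and $1\le p<2$. We force the whole flow through exponentially narrow constrictions, where diffusion mixes the streamlines. The speed grows like the inverse distance to a point, as in the classical example of DiPerna and Lions [8]. Such a singularity is $p$-integrable precisely when $p<2$.

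The map
$$\Gamma_0(x,y)=\big(\operatorname{sgn}(x)(1-e^{-|x|}),\,ye^{-|x|}\big),\qquad D\Gamma_0=e^{-|x|}\begin{pmatrix}1&0\\-y\operatorname{sgn}x&1\end{pmatrix},$$
sends $\mathbb R\times(-1,1)$ bijectively onto the square $\{|z_1|+|z_2|<1\}$. We identify this square with $Q$ by a similarity. For $\ell=k^2$, the restriction $\Gamma$ of $\Phi\circ\Gamma_0$ to $Z$ is a channel of scale $r(x)=e^{-|x|}$.

Fix $\alpha\in(\frac12,\frac1p)$. On $D=(-1,1)$, define
$$\zeta(y)=\operatorname{sgn}(y)\operatorname{dist}(y,\{-1,0,1\})^\alpha,\qquad S=\{y:\operatorname{dist}(ky,\mathbb Z)\ge\tfrac14\},\qquad v=1_S/\zeta.$$
The function $v$ is odd, bounded and compactly supported. Therefore $V(y)=\int_{-1}^yv$ is Lipschitz and compactly supported. Since $\alpha>\frac12$, we have $\zeta\in H_0^1(D)$. Moreover, $\zeta v=1_S$ and $|S|=1$, so Theorem 12 applies with $\eta=\zeta$.

**Theorem 15.** *For all sufficiently large $k$, the drift of this channel satisfies $\|b\|_p\le Ck^2$ and $t_{\rm rel}(b)\le Ck^{-2}$.*

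## 4 Proofs of the general bounds

### 4.1 Proofs for Section 2.2

*Proof of Lemma 3.* By (1) and the antisymmetry of $b\cdot\nabla$, for $s>0$,
$$\frac{d}{ds}\langle P_sF,F\rangle=-\mathcal E(P_sF,F)-\langle P_sF,b\cdot\nabla F\rangle.$$
Since $P_s$ is Markov, $|P_sF|\le\|F\|_\infty$. Thus the last term is at most $\|F\|_\infty\|b\cdot\nabla F\|_1$ in absolute value. Furthermore, $\frac d{ds}\|P_sF\|^2=-2\mathcal E(P_sF)$, so $\int_0^t\mathcal E(P_sF)\,ds\le\frac12$. The Cauchy–Schwarz inequality gives
$$\int_0^t|\mathcal E(P_sF,F)|\,ds\le\sqrt{t\,\mathcal E(F)/2},$$
and the claim follows by integration. ∎

We recall the construction of Hersch [11] and Yang and Yau [24] in the form we need.

**Lemma 16.** *Let $d=2$, and let $\tilde g$ be any smooth Riemannian metric on $M$. There is a smooth map $F$ from $M$ to the unit sphere $\mathbb S^2\subset\mathbb R^3$ with*
$$\int F\,d\mu=0\qquad\text{and}\qquad\int_M|dF|_{\tilde g}^2\,d\mathrm{vol}_{\tilde g}\le8\pi(\gamma+1).$$

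*Proof.* Attach a disc to each boundary component and extend $\tilde g$ smoothly. Isothermal coordinates turn the result into a closed Riemann surface of genus $\gamma$. By the Riemann–Roch theorem, it admits a non-constant holomorphic map to $\mathbb S^2$ of degree at most $\gamma+1$.

This map has finite fibres, so the image of $\mu$ has no atoms. Hersch's lemma states that every non-atomic probability measure on $\mathbb S^2$ is sent by some Möbius transformation to a measure with barycentre $0$. Let $F$ be the composition with this transformation. As $F$ is holomorphic, its energy density is twice its Jacobian. Its total energy is therefore $8\pi\deg F$. ∎

*Proof of Theorem 4.* Choose a smooth vector field $\omega$ with
$$|\omega|\le1\qquad\text{and}\qquad\big\|b-|b|\omega\big\|_2\le\|b\|_2/K.$$
If $b=0$, take $\omega=0$. Otherwise, since $b$ is bounded, it suffices to approximate $1_{\{b\ne0\}}b/|b|$ in $L^2$.

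Define a metric $\tilde g$ by prescribing the length of covectors,
$$|\xi|_{\tilde g}^2=|\xi|^2+(K^2-1)\,\xi(\omega)^2\ \ge\ \max\big(|\xi|^2,\,K^2\xi(\omega)^2\big).$$
Its volume measure is
$$\mathrm{vol}_{\tilde g}=\big(1+(K^2-1)|\omega|^2\big)^{-1/2}\,\mathrm{vol}\ \ge\ K^{-1}\mathrm{vol}.$$
Hence the map $F$ from Lemma 16 satisfies $\int|dF|_{\tilde g}^2\,d\mu\le\Lambda K$. It follows that
$$\mathcal E(F)\le\Lambda K\qquad\text{and}\qquad\|\omega\cdot\nabla F\|^2\le\Lambda/K.$$
Finally, by the Cauchy–Schwarz inequality,
$$\|b\cdot\nabla F\|_1\le\|b\|_2\|\omega\cdot\nabla F\|+\big\|b-|b|\omega\big\|_2\,\mathcal E(F)^{1/2}\le2\|b\|_2\sqrt{\Lambda/K}.\qquad∎$$

*Proof of Corollary 5.* Apply Theorem 4 with $K=1/(8\Lambda t_*)\ge1$. For $t\le t_*$, Lemma 3 gives
$$1-\langle P_tF,F\rangle\le\sqrt{t_*\Lambda K/2}+2t_*\|b\|_2\sqrt{\Lambda/K}=\tfrac14+\tfrac14\Lambda\|b\|_2(8t_*)^{3/2}\le\tfrac12.$$
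Since $F$ is centred and $\|F\|=1$, both $\|P_{t_*}\|$ and $\|\overline P_{t_*}\|$ are at least $\frac12>\frac1e$. ∎

### 4.2 Proofs for Section 2.3

*Proof of Theorem 9.* Let $f\in\operatorname{Dom}(\mathcal L_b)$ be centred with $\|f\|=1$, and let $\lambda\in\mathbb R$. Set $h=(\mathcal L_b-i\lambda)f$ and $\varepsilon=k^{-2}\|h\|$. We claim that $\varepsilon\ge1/(64A^6)$.

We may assume that $\varepsilon\le1/(2A)$. Then (A) and (B) give
$$|\lambda|\ge\frac{k^2}{2A}\qquad\text{and}\qquad\int\theta|f|^2\,d\mu\ge\frac1{2A}.$$
Now use (1) with $g=\theta f$. The drift term vanishes because $\theta b=0$, so
$$\langle h,\theta f\rangle+i\lambda\int\theta|f|^2\,d\mu=-\int\theta|\nabla f|^2\,d\mu-\int\bar f\,\nabla f\cdot\nabla\theta\,d\mu.$$
By (2), $\mathcal E(f)\le k^2\varepsilon$. Taking imaginary parts, we obtain
$$\frac{k^2}{4A^2}\le|\lambda|\int\theta|f|^2\,d\mu\le k^2\varepsilon+Ak^2\sqrt\varepsilon\le2Ak^2\sqrt\varepsilon,$$
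which proves the claim. Theorem 8, applied on $L_0^2(\mu)$, yields $t_{\rm rel}(b)\le64(1+\frac\pi2)A^6k^{-2}\le165A^6k^{-2}$. ∎

### 4.3 Proofs for Section 2.4

We first write (1) in the coordinates of a channel. Let $b$ be as in Theorem 12, let $f\in\operatorname{Dom}(\mathcal L_b)$ and $\lambda\in\mathbb R$, and set $h=(\mathcal L_b-i\lambda)f$. For $\varphi\in H_0^1(I'\times D)$,
$$\langle b\cdot\nabla f,\varphi\rangle=\mathcal E(f,\varphi)+\langle h,\varphi\rangle+i\lambda\langle f,\varphi\rangle.$$
On $I'\times D$ we have $B\cdot\nabla=\ell v\,\partial_x$. Take real parts, use (4), and divide by the constant $r^{d-2}$. Whenever $\langle f,\varphi\rangle$ is real, this gives
$$\ell\,\Big|\operatorname{Re}\int_Zv\,\bar\varphi\,\partial_xf\Big|\le C\int_Z\big(|\nabla f||\nabla\varphi|+r^2|h||\varphi|\big).\tag{5}$$

*Proof of Theorem 12.* Let $h=\mathcal L_bf$ and $q(x)=\int_D\eta(y)v(y)f(x,y)\,dy$. Then $q\in H^1(I)$. The assumptions on $\eta v$ and the Poincaré inequality on $D$ imply
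$$\int_Z|f-q|^2+\int_I|q'|^2\le C\int_Z|\nabla f|^2.\tag{6}$$
Let $c_f$ be the mean of $q$ over $I'$, and set $N=\|q-c_f\|_{L^2(I')}$. Let $w\in H_0^1(I')$ be the function with $w'=q-c_f$. Then $\sup|w|\le\ell^{1/2}N$ and $\|w\|_{L^2(I')}\le\ell N$.

For the test function $\varphi(x,y)=w(x)\eta(y)$, we have
$$\int_Zv\,\varphi\,\partial_xf=\int_{I'}wq'=-N^2,\qquad\int_Z|\nabla\varphi|^2\le C\ell^2N^2,\qquad\int_Zr^2\varphi^2\le C\ell N^2\int_Ir^2.$$
Inserting this in (5) with $\lambda=0$ and using the Cauchy–Schwarz inequality yields
$$N^2\le C\int_Z|\nabla f|^2+\frac C\ell\Big(\int_Ir^2\Big)\int_Zr^2h^2.\tag{7}$$
Values of $q$ at distance one differ by at most $\|q'\|_{L^2(I)}$. Applying this on the two unit intervals that make up $I\setminus I'$ shows that
$$\int_I|q-c_f|^2\le CN^2+C\int_I|q'|^2.$$
Together with (6) and (7), this proves the theorem. ∎

## 5 Proofs for the optimal drifts

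We repeatedly use the following consequence of the Poincaré inequality. If $R$ is a cube or an interval of side $1/k$, and $G\subset R$ satisfies $|G|\ge c|R|$, then
$$\int_R|f|^2\le C\int_G|f|^2+Ck^{-2}\int_R|\nabla f|^2\qquad\text{for all }f\in H^1(R).\tag{8}$$

**Lemma 17.** *Let $b$ be admissible. Suppose that each cell contains a ball of radius $c/k$ on whose image under $\Phi$ the drift vanishes. Suppose also that*
$$\|f\|^2\le Ck^{-2}\mathcal E(f)+Ck^{-4}\|\mathcal L_bf\|^2\tag{9}$$
*for all centred real $f\in\operatorname{Dom}(\mathcal L_b)$. Then $t_{\rm rel}(b)\le Ck^{-2}$.*

*Proof.* By (2) and Young's inequality, (9) implies (A). In each of the balls, take a compactly supported cut-off function with gradient at most $Ck$ that equals $1$ on the concentric ball of half the radius. Let $\theta$ be the sum of these functions, transferred to $M$ by $\Phi$. Summing (8) over the cells gives
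$$\|f\|^2\le C\int\theta|f|^2\,d\mu+Ck^{-2}\mathcal E(f)\qquad\text{for all }f\in H^1(M).$$
By (2), this implies (B), and Theorem 9 applies. ∎

### 5.1 Bounds for the folded channel

*Proof of Theorem 13.* By (4), $\|b\|_\infty\le C\ell/r\le Ck^3$. Let $f\in\operatorname{Dom}(\mathcal L_b)$ be real and centred. Since $r=1/(4k)$, Theorem 12 gives
$$\int_{\Gamma_0(Z)}|f-c_f|^2\le Cr^2\int_Z|f-c_f|^2\le Ck^{-2}\mathcal E(f)+Ck^{-4}\|\mathcal L_bf\|^2.$$
Apply (8) to $f-c_f$ in each cell $R$, with $G=R\cap\Gamma_0(Z)$. This shows that $\int_Q|f-c_f|^2$ obeys the same bound. As $\|f\|\le\|f-c_f\|$, we obtain (9), and Lemma 17 concludes the proof. ∎

### 5.2 Bounds for the disjoint tubes

*Proof of Theorem 14.* By (4), $\|b\|_\infty\le C\ell/r\le Ck^2$. Let $f\in\operatorname{Dom}(\mathcal L_b)$ be real and centred. Consider a row $W$ of cells in direction $i$, and let $T\subset W$ be its tube. In the coordinates of $Q$, Theorem 12 provides a number $c_W$ such that
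$$\int_T|f-c_W|^2\le C\int_T\big(k^{-2}|\nabla f|^2+k^{-4}|\mathcal L_bf|^2\big).$$
By (8), the same inequality holds with $W$ in place of $T$ on both sides.

Let $E_i$ denote averaging over $z_i$. This is the orthogonal projection in $L^2(Q)$ onto the functions that do not depend on $z_i$. The function equal to $c_W$ on each row $W$ in direction $i$ is of this kind. Summing over these rows therefore gives
$$\int_Q|f-E_if|^2\le Ck^{-2}\mathcal E(f)+Ck^{-4}\|\mathcal L_bf\|^2.$$
The projections $E_i$ commute, so $\mathrm{Id}-E_1\cdots E_d\le\sum_i(\mathrm{Id}-E_i)$. Since $E_1\cdots E_df$ is constant, (9) follows, and we conclude by Lemma 17. ∎

### 5.3 Bounds for the constricted channel

We use the notation of Section 3.3. Theorem 12 controls the unweighted average of $|f-c_f|^2$ over $Z$, whereas $\mu$ is concentrated where $|x|$ is of order one. The next lemma transports information along the channel. Let $m$ be the probability density on $I'$ proportional to $r^2=e^{-2|x|}$.

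**Lemma 18.** *Let $n\le1$ be a probability density on $I'$, and let $\chi$ be the primitive of $m-n$ that vanishes at both ends of $I'$. Extend $m$, $n$ and $\chi$ by zero. If $k$ is sufficiently large, then for all $f\in\operatorname{Dom}(\mathcal L_b)$ and $\lambda\in\mathbb R$, with $h=(\mathcal L_b-i\lambda)f$,*
$$\|f\|^2\le C\int_Zn|f|^2+Ck^{-2}\Big(\|f\|\|h\|+\int_Z(\chi^2+\chi'^2)|f|^2\Big).$$

*Proof.* Denote the expression in large parentheses by $X$. By (2),
$$\int_Z|\nabla f|^2\le C\mathcal E(f)\le CX.$$

Consider $\varphi=\chi(x)\zeta(y)f$. The embedding $H^1(D)\subset L^\infty(D)$ gives, for almost every $x$,
$$\|\zeta'f(x,\cdot)\|_{L^2(D)}\le C\|\zeta'\|_{L^2(D)}\|f(x,\cdot)\|_{H^1(D)}.$$
Since $|\chi|\le1$, it follows that $\int_Z|\nabla\varphi|^2\le CX$. Approximating $\zeta$ in $H^1(D)$ by functions in $C_c^\infty(D)$ and using the same estimate shows that $\varphi\in H_0^1(I'\times D)$.

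The inner product $\langle f,\varphi\rangle$ is real, and $\int_Zr^2|h||\varphi|\le C\|h\|\|f\|$. Because $v\zeta=1_S$,
$$\operatorname{Re}\int_Zv\,\bar\varphi\,\partial_xf=\frac12\int_Z\chi\,1_S\,\partial_x|f|^2=-\frac12\int_Z(m-n)1_S|f|^2.$$
Thus (5) with $\ell=k^2$ gives
$$\int_Zm\,1_S|f|^2\le\int_Zn|f|^2+Ck^{-2}X.$$
The set $S$ covers half of each interval $(\frac jk,\frac{j+1}k)\subset D$. Applying (8) in the $y$-variable, we obtain
$$\int_{\Gamma(I'\times D)}|f|^2\,d\mu\le C\int_Zm|f|^2\le C\int_Zn|f|^2+Ck^{-2}X.$$

The remaining set $M'=M\setminus\Gamma(I'\times D)$ has measure at most $Ce^{-\ell}$. By Hölder's inequality, the Sobolev embedding $H^1(M)\subset L^4(\mu)$, and (2),
$$\int_{M'}|f|^2\,d\mu\le\mu(M')^{1/2}\|f\|_4^2\le Ce^{-k^2/2}\big(\|f\|^2+X\big).$$
We add the last two estimates. For large $k$, the term containing $\|f\|^2$ can be absorbed into the left-hand side. ∎

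*Proof of Theorem 15.* Since $\alpha p<1$, both $\|v\|_{L^p(D)}$ and $\sup|V|$ are bounded uniformly in $k$. By (4) and because $p<2$,
$$\|b\|_p^p\le C\ell^p\int_{\mathbb R}e^{-(2-p)|x|}\,dx\le Ck^{2p}.$$
It remains to verify the assumptions of Theorem 9.

*Condition (A).* Let $f\in\operatorname{Dom}(\mathcal L_b)$ be real and centred. Set $g=f-c_f$ and $h=\mathcal L_bf=\mathcal L_bg$. Since $\int_Ir^2\le1$, Theorem 12 and (2) give
$$\int_Zg^2\le C\|g\|\|h\|+Ck^{-2}\|h\|^2.$$
Apply Lemma 18 to $g$, with $\lambda=0$ and the uniform density $n$ on $I'$. Then $n\le2k^{-2}$ and $\chi^2+\chi'^2\le C$, so
$$\|g\|^2\le Ck^{-2}\Big(\|g\|\|h\|+\int_Zg^2\Big)\le Ck^{-2}\|g\|\|h\|+Ck^{-4}\|h\|^2.$$
Hence $\|f\|\le\|g\|\le Ck^{-2}\|h\|$.

*Condition (B).* Let $f\in\operatorname{Dom}(\mathcal L_b)$ be complex-valued, and set $h=(\mathcal L_b-i\lambda)f$. Apply Lemma 18 with $n=\frac12 1_{(-1,1)}$. Now $|\chi|+|\chi'|\le Ce^{-2|x|}$, and thus $\int_Z(\chi^2+\chi'^2)|f|^2\le C\|f\|^2$. For large $k$ this term can be absorbed, which leaves
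$$\|f\|^2\le C\int_{(-1,1)\times D}|f|^2+Ck^{-2}\|f\|\|h\|.\tag{10}$$

Choose $\theta_1\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Choose a smooth $1$-periodic function $\theta_2\colon\mathbb R\to[0,1]$ that is supported in $(0,\frac14)+\mathbb Z$ and equals $1$ on some interval. Then $\theta(x,y)=\theta_1(x)\theta_2(ky)$ has compact support in $I'\times(D\setminus S)$, where $B=0$. Since $r\ge e^{-2}$ on this support, $\theta$ defines a Lipschitz function on $M$ with $\theta b=0$ and $|\nabla\theta|\le Ck$. By (8) in the $y$-variable and (2),
$$\int_{(-1,1)\times D}|f|^2\le C\int\theta|f|^2\,d\mu+Ck^{-2}\|f\|\|h\|.$$
Together with (10), this proves (B). ∎

### 5.4 Proof of Theorem 2

*Lower bounds.* Let $b$ be admissible with $\|b\|_p\le a$. If $d=2$ and $p\ge2$, then $\|b\|_2\le a$, and Corollary 5 bounds both relaxation times below by $ca^{-2/3}$.

In the other cases, fix any smooth centred real function $F$ with $\|F\|=1$. Since $\|b\|_1\le a$ and $a\ge1$, Lemma 3 gives
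$$\langle P_tF,F\rangle\ge1-C\sqrt t-Cat\ge\tfrac12\qquad\text{for all }t\le c/a.$$
Hence both relaxation times are at least $c/a$.

*Upper bounds.* For every sufficiently large $k$, one of Theorems 13, 14 and 15 provides an admissible drift with
$$\|b\|_p\le Ck^{2/\kappa}\qquad\text{and}\qquad t_{\rm rel}(b)\le Ck^{-2}.$$
For large $a$, choose the largest $k$ with $Ck^{2/\kappa}\le a$. This gives $T_p(a)\le Ca^{-\kappa}$. For $a$ in a bounded range, the choice $b=0$ suffices, by the Poincaré inequality on $M$. The bound for $\overline T_p(a)$ follows from (3). ∎

## A Appendix

*Proof of Lemma 11.* Take a finite smooth triangulation of $M$, see [17]. Call two $d$-simplices adjacent if they share a facet. The resulting graph is connected, and we choose a spanning tree. Form a complex $\Sigma$ by gluing disjoint copies of the $d$-simplices along only those facets that correspond to edges of the tree.

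This complex is built by successively attaching a simplex along a single boundary facet. By induction it is a piecewise linear ball [19, Chapter 3], so there is a piecewise linear homeomorphism $[0,1]^d\to\Sigma$.

Every face of dimension at most $d-2$ lies in $\partial\Sigma$, since an interior $(d-2)$-face would produce a cycle in the tree. The interior of $\Sigma$ is thus the union of the open $d$-simplices and the open glued facets. The natural map $\Sigma\to M$ sends it homeomorphically onto an open set of full measure in the interior of $M$.

Let $\Phi$ be the composition of the two maps, restricted to $Q$. It is a homeomorphism onto its image, made up of finitely many smooth non-degenerate maps of closed simplices. It is therefore a chart of scale $1$. ∎
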